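\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Neumann and singular solutions of the fast diffusion equation]
{A short proof of the existence of Neumann and singular solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, $0<m\le\frac{n-2}{n}$ and $p>\frac{n(1-m)}{2}$. We give a short proof of the theorem of Hui and Kim that the Neumann problem for $u_t=\Delta u^m$, with nonnegative $L^p$ initial value and bounded nonnegative flux, has a unique positive solution. Scaling in time reduces both the upper and the lower bound to elliptic inequalities, and only textbook results on nondegenerate equations are quoted. The same estimates give solutions that blow up at finitely many points of a bounded domain or of $\R^n$.
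\end{abstract}

\maketitle

\section{Introduction}

For $0<m<1$ the equation
\begin{equation}\label{fde}
u_t=\Delta u^m
\end{equation}
is known as the fast diffusion equation. It occurs in plasma physics, and for $m=\frac{n-2}{n+2}$ it describes the conformally flat Yamabe flow. Accounts of the theory are given by J.L.~V\'azquez \cite{V1}, \cite{V2} and by M.~Bonforte and A.~Figalli \cite{BF}. For $m>\frac{n-2}{n}$, M.A.~Herrero and M.~Pierre \cite{HP} showed that locally integrable data produce locally bounded solutions. For smaller $m$ more integrability is needed \cite{V1}, \cite{BV1}. Throughout this paper
\[
n\ge3,\qquad 0<m\le\frac{n-2}{n},\qquad \frac{n(1-m)}{2}<p<\infty ,
\]
so that $p>1$. In this range K.M.~Hui and S.~Kim \cite{HK1} solved the Neumann problem in a domain with holes and used it to construct solutions with point singularities. Singular solutions with Dirichlet data were studied by J.L.~V\'azquez and M.~Winkler \cite{VW} and by Hui and Kim \cite{HK2}, who also treat $\R^n$.

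Let $\Omega\subset\R^n$ be a smooth bounded domain, $E=\{a_1,\dots,a_{i_0}\}\subset\Omega$ and $\hat\Omega=\Omega\setminus E$. Let $2\delta_0$ be the least of the numbers $\operatorname{dist}(a_i,\pa\Omega)$ and $|a_i-a_j|$, $i\ne j$, and put $\Omega_\delta=\Omega\setminus\bigcup_i\ov{B_\delta(a_i)}$. We write $\pa_\nu$ for the outward normal derivative. For a smooth bounded domain $D$ we consider the problem
\begin{equation}\label{N}
\left\{\begin{aligned}
u_t&=\Delta u^m&&\text{in }D\times(0,\infty),\\
\pa_\nu u^m&=h&&\text{on }\pa D\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{in }D.
\end{aligned}\right.
\end{equation}
Our main purpose is to give a simple proof of the following theorem.

\begin{thm}\label{T1}
Let $D$ be a smooth bounded domain, $0\le u_0\in L^p(D)$ and $0\le h\in L^\infty_{loc}(\pa D\times[0,\infty))$. Assume that $u_0\not\equiv0$, or that $\int_0^t\int_{\pa D}h\,d\sigma ds>0$ for all $t>0$. Then \eqref{N} has exactly one solution $u$, and
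\begin{equation}\label{mass}
\int_Du(x,t)\,dx=\int_Du_0\,dx+\int_0^t\!\!\int_{\pa D}h\,d\sigma ds\qquad\forall t>0.
\end{equation}
If $h$ is nonincreasing in $t$, then
\begin{equation}\label{AB}
u_t\le\frac{u}{(1-m)t}\qquad\text{in }D\times(0,\infty).
\end{equation}
\end{thm}

Theorem 1.1 of \cite{HK1} is the case $D=\Omega_\delta$, $0<\delta<\delta_0$, with $h=f$ on $\pa\Omega$ and $h=g_i$ on $\pa B_\delta(a_i)$. There \eqref{AB} is stated only for $f\equiv0$.

We also obtain the singular solutions of \cite{HK1}. For positive constants $C_1,q,\delta_1$ let
\[
\phi(r)=C_1r^{-q}e^{-1/(\delta_1^2-r^2)},\qquad 0<r<\delta_1.
\]

\begin{thm}\label{T2}
Let $q\ge\frac{n-2}{m}$, $0<\delta_1<\delta_0$ and $0\le f\in L^\infty_{loc}(\pa\Omega\times[0,\infty))$. Assume that $0\le u_0\in L^p_{loc}(\ov\Omega\setminus E)$ and that, for some $C_2>0$,
\begin{equation}\label{u0}
\phi(|x-a_i|)\le u_0(x)\le C_2|x-a_i|^{-q}\qquad\forall\,0<|x-a_i|<\delta_1,\ 1\le i\le i_0.
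\end{equation}
Then the problem
\begin{equation}\label{SN}
u_t=\Delta u^m\ \text{ in }\hat\Omega\times(0,\infty),\qquad
\pa_\nu u^m=f\ \text{ on }\pa\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0
\end{equation}
has a solution such that, for all $i$ and all $T>0$,
\begin{align}
u(x,t)&\ge\kappa\,\phi(|x-a_i|)&&\forall\,0<|x-a_i|<\delta_1,\ t>0,\label{low}\\
u(x,t)&\le C_T|x-a_i|^{-q}&&\forall\,0<|x-a_i|\le\delta_1/2,\ 0<t\le T.\label{up}
\end{align}
The constant $\kappa\in(0,1]$ depends only on $n,m,q,\delta_1$. It equals $1$ whenever $\phi(|x|)^m$ is subharmonic in $\{0<|x|<\delta_1\}$, and in particular when $q\ge\frac{n}{2m}$ and $\delta_1^2\le\frac m2$.
\end{thm}

\begin{thm}\label{T3}
Theorem \ref{T2} remains true for $\Omega=\R^n$, with the boundary condition omitted.
\end{thm}

Theorems 1.2 and 1.3 of \cite{HK1} are printed with $\kappa=1$ for all $q\ge\max(\frac n{2m},\frac{n-2}m)$ and $\delta_1<\min(\frac{(1-m)q}{4+(1-m)q},\delta_0)$. Their proof rests on \cite[Lemma 2.4]{HK1}, which also assumes $\delta_1<m/2$, and in that case we too get $\kappa=1$. Without some such assumption the printed statements are false. We show in Remark \ref{R1} that $\kappa=1$ is possible for all admissible $u_0$ only if $\phi^m$ is subharmonic. Remark \ref{R2} explains three smaller differences of formulation.

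In \cite{HK1} the upper bound comes from Moser iteration, carried out near the boundary in flattened coordinates. Positivity comes from Aleksandrov reflection and the lower bounds of \cite{BV1}. The proof also uses a comparison theorem of Dahlberg--Kenig type, three successive approximations and, for the singular solutions, a continuity theorem for singular equations. We need none of these. Instead we draw two elliptic consequences from \eqref{AB}.
\begin{itemize}
\item The function $u^m(\cdot,\tau)$ is at most a constant times $W=\int_0^\infty e^{-s}u^m(\cdot,\tau s)\,ds$, and $W^{1/m}-\tau\Delta W\le u_0$ by Jensen's inequality. This one inequality gives the $L^p$--$L^\infty$ estimate in the interior and at the boundary, the bound \eqref{up}, and the initial value of the singular solutions.
\item Where $u$ is bounded, $\Delta u^m\le Cu^m$ at each fixed time. Positivity then follows from the mean value inequality.
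\end{itemize}

Several ideas are borrowed. The scaling proof of \eqref{AB} is due to Ph.~B\'enilan and M.G.~Crandall \cite{BC}. Combining time monotonicity with an inverse of the Laplacian is the Green function method of Bonforte and V\'azquez \cite{BV2}. Its application to the Dirichlet problem for fast diffusion by M.~Bonforte, P.~Ibarrondo and M.~Ispizua \cite{BII} is the work closest to our upper bound. G.~Grillo, M.~Muratori and F.~Punzo \cite{GMP}, following \cite{HP}, used an exponentially weighted time integral to reduce a uniqueness question to a semilinear elliptic inequality. We localize with a barrier of the type of J.B.~Keller \cite{K} and R.~Osserman \cite{O}. Lemmas \ref{LS} and \ref{LU} are the classical $L^1$ and $H^{-1}$ contraction arguments (see \cite{V2}). Shrinking holes and the barrier $\phi$ come from \cite{HK1}.

Section 2 contains the comparison results and the upper bounds. Positivity and Theorem \ref{T1} are proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4.

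We close the introduction with the definitions and the results to be quoted. A \emph{very weak solution} of \eqref{N} is a function $0\le u\in C([0,\infty);L^1(D))$ with $u(\cdot,0)=u_0$ such that
\begin{equation}\label{weak}
\int_Du\eta\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_D(u\eta_t+u^m\Delta\eta)\,dxdt+\int_{t_1}^{t_2}\!\!\int_{\pa D}h\eta\,d\sigma dt
\end{equation}
whenever $0<t_1<t_2$, $\eta\in C^2(\ov D\times(0,\infty))$ and $\pa_\nu\eta=0$. As in \cite{HK1}, it is called a \emph{solution} if it also belongs to $L^\infty_{loc}(\ov D\times(0,\infty))$ and is a positive classical solution of \eqref{fde} in $D\times(0,\infty)$.

A \emph{solution of \eqref{SN}} is a positive classical solution of \eqref{fde} in $\hat\Omega\times(0,\infty)$ with three further properties. It belongs to $L^\infty_{loc}((\ov\Omega\setminus E)\times(0,\infty))$. It converges to $u_0$ in $\mathcal D'(\hat\Omega)$ as $t\to0$. It satisfies \eqref{weak} with $D=\Omega$ and $h=f$ for those $\eta$ whose support in $x$ lies in a compact subset of $\ov\Omega\setminus E$.

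We use the following facts about nondegenerate equations.
\begin{itemize}
\item[(A)] Call $(u_0,h)$ \emph{regular} if $0\le u_0-\ep\in C_0^\infty(D)$ for some $\ep>0$ and $0\le h\in C_0^\infty(\pa D\times(0,\infty))$. Let $\Phi\in C^\infty(\R)$, with $\Phi'>0$ and $\Phi''$ of compact support. For regular data and any $T>0$, the problem $u_t=\Delta\Phi(u)$, $\pa_\nu\Phi(u)=h$, $u(\cdot,0)=u_0$ has a solution in $C^{2,1}(\ov D\times[0,T])$ \cite[Ch.~V, Theorem 7.4]{LSU}.
\item[(B)] A family of classical solutions of \eqref{fde} on an open subset of $\R^{n+1}$, all lying between two fixed positive constants, is precompact in $C^{2,1}_{loc}$. This follows from the interior H\"older and Schauder estimates for linear uniformly parabolic equations \cite[Ch.~III, \S10 and Ch.~IV, \S10]{LSU}.
\item[(C)] Let $\tau>0$, $G\in L^\infty(D)$ and $H\in C^\infty(\pa D)$. The problem $w-\tau\Delta w=G$, $\pa_\nu w=H$ has a unique solution $w\in\bigcap_{1<r<\infty}W^{2,r}(D)\subset C^1(\ov D)$, and $w\ge0$ if $G,H\ge0$. For $1<r<\infty$ we have $\|w\|_{W^{2,r}}\le C(\|G\|_{L^r}+\|H\|_{C^1})$, uniformly for $\tau$ in compact subsets of $(0,\infty)$ \cite[\S\S2.3--2.4]{G}.
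\end{itemize}

We write $u(t)=u(\cdot,t)$. Inequalities between measurable functions hold almost everywhere, and constants may always depend on $n,m,p$. We denote by $e_0,e_1,\ldots\in C^\infty(\ov D)$ an orthonormal basis of $L^2(D)$ with $-\Delta e_k=\lambda_ke_k$, $\pa_\nu e_k=0$ and $0=\lambda_0<\lambda_1\le\cdots$.

\section{A priori estimates}

In this section we attach a very weak solution to each pair of data and bound it from above. By \emph{data} we mean a pair $0\le u_0\in L^1(D)$, $0\le h\in L^\infty_{loc}(\pa D\times[0,\infty))$. Cutting off, mollifying and adding $1/j$ to the initial value, we find regular data with
\begin{equation}\label{approx}
u_{0,j}\to u_0\ \text{ in }L^1(D),\qquad h_j\to h\ \text{ in }L^1(\pa D\times(0,T))\quad\forall T>0.
\end{equation}
We can keep $\{h_j\}$ uniformly bounded on each finite time interval, and on $(0,\infty)$ if $h$ is bounded. If $u_0\in L^r(D)$, $1\le r\le\infty$, we can keep $\{u_{0,j}\}$ bounded in $L^r(D)$.

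\begin{lemma}\label{LS}
To all data one can assign a very weak solution $u=S(u_0,h)$ of \eqref{N} so that the following hold.
\begin{itemize}
\item[(i)] For regular data, $u$ is a positive classical solution on $\ov D\times[0,\infty)$.
\item[(ii)] If $\tilde u=S(\tilde u_0,\tilde h)$, then for all $t>0$
\[
\int_D(u-\tilde u)_+(t)\,dx\le\int_D(u_0-\tilde u_0)_+\,dx+\int_0^t\!\!\int_{\pa D}(h-\tilde h)_+\,d\sigma ds.
\]
\item[(iii)] If $u_0$ and $h$ are bounded, then $u^m\le C(1+t)$ for some constant $C$.
\item[(iv)] If $0\le\Psi\in C^{1,1}(\ov D)$, $\Delta\Psi\ge0$, $\Psi\le u_0^m$ and $\pa_\nu\Psi\le h$, then $\Psi\le u^m(t)$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be continuous and strictly increasing. Suppose that $v_t-\Delta\Phi(v)\le\tilde v_t-\Delta\Phi(\tilde v)$, where $v,\tilde v,v_t,\tilde v_t$ are continuous on $\ov D\times[0,T]$ and $\Phi(v),\Phi(\tilde v)$ are uniformly $C^{1,1}$ in $x$. Put $d=\Phi(v)-\Phi(\tilde v)$. We multiply by $\min(kd_+,1)$, integrate by parts, drop the gradient term, which has the good sign, and let $k\to\infty$. The result is
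\begin{equation}\label{kato}
\int_D(v-\tilde v)_+(t)\,dx\le\int_D(v-\tilde v)_+(0)\,dx+\int_0^t\!\!\int_{\pa D}(\pa_\nu d)_+\,d\sigma ds.
\end{equation}

Let the data be regular, with $u_0\ge\ep>0$ and $h\le M$. Fix $0\le\xi\in C^\infty(\ov D)$ with $\pa_\nu\xi=1$, and define $\bar u\ge1$ by
\[
\bar u^m=1+\|u_0\|_\infty^m+M\xi+M\|\Delta\xi\|_\infty t .
\]
Then $\bar u_t\ge(\bar u^m)_t\ge\Delta\bar u^m$ and $\pa_\nu\bar u^m=M$. Apply (A) with a function $\Phi$ that equals $s^m$ for $\ep\le s\le\max_{\ov D\times[0,T]}\bar u$. By \eqref{kato} the solution satisfies $\ep\le u\le\bar u$, so it solves \eqref{N} up to time $T$. By \eqref{kato} again, the solutions for different $T$ agree and satisfy (ii). This defines $S$ on regular data.

For general data take \eqref{approx}. By (ii) the functions $u_j=S(u_{0,j},h_j)$ converge in $C([0,T];L^1(D))$ for every $T$, and the limit does not depend on the approximation. We call it $S(u_0,h)$. Since $|a^m-b^m|\le|a-b|^m$, the identity \eqref{weak} passes to the limit. So do (ii) and the bound by $\bar u$, which gives (iii). For (iv), apply \eqref{kato} to $v=\Psi^{1/m}$ and $\tilde v=u_j$, and let $j\to\infty$.
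\end{proof}

By (ii), $S$ preserves order, and $u(t)$ depends on $h$ only through its values before time $t$. Hence by (iii), $S(u_0,h)$ is bounded on finite time intervals whenever $u_0$ is bounded.

\begin{lemma}\label{LU}
Let $u$ be a very weak solution of \eqref{N} and let $s\ge0$. If $u$ is bounded on $D\times(s,T)$ for every $T>s$, then $u(s+\cdot)=S(u(s),h(s+\cdot))$.
\end{lemma}

\begin{proof}
We may take $s=0$. Let $\tilde u=S(u_0,h)$, and let $c_k(t)$ and $d_k(t)$ be the coefficients of $u-\tilde u$ and $u^m-\tilde u^m$ in the basis $\{e_k\}$. Taking $\eta=e_k$ in \eqref{weak} gives $c_k'=-\lambda_kd_k$, and $c_k(0)=0$. Hence $c_0\equiv0$, and by Parseval's identity
\[
\sum_{k\ge1}\frac{c_k(t)^2}{2\lambda_k}=-\int_0^t\sum_{k\ge0}c_kd_k\,dt'=-\int_0^t\!\!\int_D(u-\tilde u)(u^m-\tilde u^m)\,dxdt'\le0.\qedhere
\]
\end{proof}

\begin{lemma}[cf. \cite{BC}]\label{LM}
Let $u=S(u_0,h)$ with $h$ nonincreasing in $t$. Then $t^{-\frac1{1-m}}u(t)$ is nonincreasing in $t$.
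\end{lemma}

\begin{proof}
By Lemma \ref{LS}(ii) we may assume that $u_0$ is bounded. For $\theta>1$ the function $\theta^{-\frac1{1-m}}u(x,\theta t)$ is a very weak solution with data
\[
\theta^{-\frac1{1-m}}u_0\le u_0,\qquad\theta^{-\frac m{1-m}}h(x,\theta t)\le h(x,t).
\]
By Lemma \ref{LU} and Lemma \ref{LS}(ii) it is at most $u(x,t)$.
\end{proof}

The next lemma is the main step. It bounds $u^m$ at time $\tau$ by any local supersolution of one implicit Euler step of length $\tau$.

\begin{lemma}\label{LE}
Let $u=S(u_0,h)$ with $u_0$ bounded, and let $0<\tau\le T$. Assume that $h\le H$ on $\pa D\times(0,\tau)$, where $H\in C^\infty(\pa D)$. Let $\zeta\in C^\infty(\ov D)$ satisfy $0\le\zeta\le1$ and $\pa_\nu\zeta=0$, and put $U=\{x\in\ov D:\zeta(x)>0\}$. Suppose that $0\le Z\in C^1(U)\cap W^{2,2}_{loc}(U)$ and
\[
Z^{1/m}-\tau\Delta Z\ge u_0\ \text{ in }U,\qquad\pa_\nu Z\ge H\ \text{ on }U\cap\pa D.
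\]
Then
\[
u^m(\tau)\le\frac e{1-m}\,(Z+A)\qquad\text{on }\{\zeta=1\},
\]
where $A$ depends only on $T$ and on bounds for $|\nabla\zeta|$ and $|\Delta\zeta|$.
\end{lemma}

\begin{proof}
By Lemma \ref{LS}(ii) we may assume that $h=H$ for all $t$. By Lemma \ref{LS}(iii) the functions
\[
W=\int_0^\infty e^{-s}u^m(\tau s)\,ds,\qquad F=\int_0^\infty e^{-s}u(\tau s)\,ds
\]
are bounded. Jensen's inequality gives $F\ge W^{1/m}$, and Lemma \ref{LM} gives
\begin{equation}\label{Wlow}
W\ge u^m(\tau)\int_0^1e^{-s}s^{\frac m{1-m}}\,ds\ge\frac{1-m}e\,u^m(\tau).
\end{equation}
Take $\eta=e^{-t/\tau}e_k$ in \eqref{weak} and let $t_1\to0$, $t_2\to\infty$. This yields
\[
\int_D(F+\tau\lambda_kW)e_k\,dx=\int_Du_0e_k\,dx+\tau\int_{\pa D}He_k\,d\sigma .
\]
So $W$ has the same coefficients as the function $w$ given by (C) with $G=W+u_0-F$. Therefore $W\in C^1(\ov D)\cap W^{2,2}(D)$ and
\begin{equation}\label{Wsub}
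W^{1/m}-\tau\Delta W\le F-\tau\Delta W=u_0\ \text{ in }D,\qquad\pa_\nu W=H\ \text{ on }\pa D.
\end{equation}

Let $\beta=\frac{2m}{1-m}$, so that $\beta+2=\beta/m$. In $U$ we have
\[
\Delta\zeta^{-\beta}=\big(\beta(\beta+1)|\nabla\zeta|^2-\beta\zeta\Delta\zeta\big)\zeta^{-\beta-2}\le C_\zeta\,\zeta^{-\beta/m}
\]
for some $C_\zeta>0$. With $A=(TC_\zeta)^{\frac m{1-m}}$ it follows that $\tau\Delta(A\zeta^{-\beta})\le(A\zeta^{-\beta})^{1/m}$. Since $(a+b)^{1/m}\ge a^{1/m}+b^{1/m}$ for $a,b\ge0$, the function $Y=Z+A\zeta^{-\beta}$ satisfies the same two inequalities as $Z$.

Because $W$ is bounded, $(W-Y)_+$ has compact support in $U$. We subtract the inequalities for $Y$ from \eqref{Wsub}, multiply by $(W-Y)_+$ and integrate by parts:
\[
\int_U(W^{1/m}-Y^{1/m})(W-Y)_+\,dx+\tau\int_U|\nabla(W-Y)_+|^2\,dx\le0 .
\]
Thus $W\le Y$ in $U$, and \eqref{Wlow} completes the proof.
\end{proof}

We state the $L^p$--$L^\infty$ estimate in a local form. Theorem \ref{T1} needs only the case $D'=D$, $K=\ov D$.

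\begin{prop}\label{PS}
Let $D'\subset D$ be smooth bounded domains that coincide near the (possibly empty) set $\Gamma=\pa D'\cap\pa D$. Let $K\subset D'\cup\Gamma$ be compact and let $0<t_0<T$. Let $u=S(u_0,h)$, where $u_0$ is bounded, $\|u_0\|_{L^p(D')}\le M$, and $h\le M$ on $\Gamma\times(0,T)$. Then
\begin{align}
\int_Ku^m(t)\,dx&\le C&&\forall\,0<t\le T,\label{L1}\\
\|u(t)\|_{L^\infty(K)}&\le C'&&\forall\,t_0\le t\le T.\label{Linf}
\end{align}
Here $C$ depends only on $D',\Gamma,K,M,T$, and $C'$ only on these and $t_0$.
\end{prop}

\begin{proof}
Choose $\zeta\in C^\infty(\ov{D'})$, $0\le\zeta\le1$, equal to $1$ near $K\cup\Gamma$ and with support $K'\subset D'\cup\Gamma$. Extend it by zero to $\ov D$. For $0\le s<s+\tau\le T$ let $w\ge0$ solve the linear problem
\[
w-\tau\Delta w=u(s)\chi_{K'}\ \text{ in }D',\qquad\pa_\nu w=M\ \text{ on }\pa D'.
\]
By Lemma \ref{LU} we may apply Lemma \ref{LE} to $u(s+\cdot)$. We take $H=M$ on $\Gamma$, $H$ a large constant on $\pa D\setminus\Gamma$, and $Z=1+w$, noting that $Z^{1/m}\ge w$. This gives
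\begin{equation}\label{step}
u^m(s+\tau)\le C(1+w)\qquad\text{on }K.
\end{equation}
Since $\int_{D'}w\,dx=\int_{K'}u(s)\,dx+\tau M|\pa D'|$, the case $s=0$ proves \eqref{L1}.

By \eqref{step}, (C) and the Sobolev embedding $W^{2,r}(D')\subset L^{\tilde r/m}(D')$,
\begin{equation}\label{gain}
\|u(s+\tau)\|^m_{L^{\tilde r}(K)}\le C\big(1+\|u(s)\|_{L^r(K')}\big)
\quad\text{if }1<r<\tilde r\le\infty\text{ and }\frac1r-\frac m{\tilde r}<\frac2n ,
\end{equation}
uniformly for $\tau$ bounded away from zero. As $\frac{1-m}p<\frac2n$, there is an integer $N\ge1$ with $\frac{1-m}p+\frac m{Np}<\frac2n$. Define $p=p_0<\dots<p_N=\infty$ by $\frac1{p_k}=\frac1p(1-\frac kN)$. Then
\[
\frac1{p_k}-\frac m{p_{k+1}}=\frac{1-m}{p_k}+\frac m{Np}<\frac2n .
\]
Now \eqref{Linf} follows from $N$ applications of \eqref{gain} with $\tau=t/N$, going back from time $t$ to time $0$ through the exponents $p_N,\dots,p_0$ and the compact sets $K,K',(K')',\dots$.
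\end{proof}

\section{Existence of solutions for the Neumann problem}

Only one estimate is still missing for Theorem \ref{T1}, namely a lower bound.

\begin{lemma}\label{LP}
Let $u=S(u_0,h)$ with $h$ nonincreasing in $t$. Let $U\subset D$ be open and connected, and let $K\subset U$ be compact. If $u(t)\le L$ in $U$ at some time $t\ge t_0>0$, then
\[
u^m(t)\ge c\int_Ku^m(t)\,dx\qquad\text{on }K,
\]
where $c>0$ depends only on $K,U,L,t_0$.
\end{lemma}

\begin{proof}
Let $v=u^m(t)$ and $\omega^2=\frac{L^{1-m}}{(1-m)t_0}$. For $0\le\eta\in C_0^\infty(U)$, \eqref{weak} and Lemma \ref{LM} give
\[
\int v\Delta\eta\,dx=\frac d{dt}\int u\eta\,dx\le\frac1{(1-m)t}\int u\eta\,dx\le\omega^2\int v\eta\,dx .
\]
Hence $v(x)\cos\omega y$ is nonnegative and superharmonic, in the sense of distributions, for $x\in U$ and $|\omega y|<\pi/2$.

Enlarging $K$, we may assume that it is connected. Fix $R>0$ with $2\omega R\le1$ and $3R<\operatorname{dist}(K,\pa U)$. Let $B$ be a ball of radius $R/2$ centred in $K$. The mean value inequality on the ball in $\R^{n+1}$ with centre $(x,0)$ and radius $2R$ gives
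\[
v(x)\ge c_1\int_{B_R(x)}v\ge c_1\int_Bv\qquad\text{for a.e. }x\in B,
\]
with $c_1=c_1(n,R)>0$. In particular $\int_{B'}v\ge c_1|B\cap B'|\int_Bv$ for any two such balls. Cover $K$ by finitely many of them. Since $K$ is connected, any two balls of the cover are joined by a chain of overlapping ones. So the integrals of $v$ over these balls are all comparable, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that $u=S(u_0,h)$ is a solution. Taking $\eta=1$ in \eqref{weak} gives \eqref{mass}. Let $u_j=S(u_{0,j},h_j)$ be the classical solutions with the data \eqref{approx}, and fix $0<2s<T$. By Proposition \ref{PS} there is a constant $L$, independent of $j$, with
\[
u_j\le L\qquad\text{on }\ov D\times[s,T].
\]
The same bound holds for $u$.

By \eqref{mass} and the hypothesis, $\mu=\int_Du(s)\,dx>0$. We switch off the flux at time $s$ and put $z_j=S(u_j(s),0)$. By Lemmas \ref{LU} and \ref{LS}(ii) and conservation of mass, for large $j$,
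\[
z_j(t-s)\le u_j(t)\le L,\qquad\int_Dz_j(t-s)\,dx=\int_Du_j(s)\,dx\ge\frac\mu2\qquad\forall\,s\le t\le T.
\]
Let $K\subset D$ be any compact set with $L|D\setminus K|\le\mu/4$. Then $\int_Kz_j^m(t-s)\,dx\ge L^{m-1}\mu/4$, and Lemma \ref{LP} gives
\[
u_j^m(t)\ge z_j^m(t-s)\ge cL^{m-1}\mu/4\qquad\text{on }K,\quad 2s\le t\le T.
\]
Since $s$ and $T$ are arbitrary and the sets $K$ exhaust $D$, (B) shows that $u$ is a positive classical solution of \eqref{fde} in $D\times(0,\infty)$. Thus $u$ is a solution of \eqref{N}. Inequality \eqref{AB} follows from Lemma \ref{LM} by differentiation.

If $\tilde u$ is another solution, Lemmas \ref{LU} and \ref{LS}(ii) give $\|u(t)-\tilde u(t)\|_{L^1}\le\|u(s)-\tilde u(s)\|_{L^1}$ for $0<s<t$. Letting $s\to0$ we get $\tilde u=u$.
\end{proof}

\section{Existence of singular solutions}

We treat Theorems \ref{T2} and \ref{T3} together, beginning with a stationary subsolution. Put $\gamma=mq$. Since $q\ge\frac{n-2}m\ge n$ and $1-m\ge\frac2n$, we have
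\begin{equation}\label{gamma}
n-2\le\gamma\le q-2.
\end{equation}

\begin{lemma}\label{LB}
There are a constant $\kappa$ as described in Theorem \ref{T2} and a function $\psi\in C^{1,1}_{loc}(0,\infty)$, vanishing for $r\ge\delta_1$, such that $\psi(|x|)$ is subharmonic in $\R^n\setminus\{0\}$ and
\[
(\kappa\phi)^m\le\psi\le\phi^m,\qquad0\le-\psi'(r)\le Cr^{-\gamma-1}\qquad\text{on }(0,\delta_1).
\]
\end{lemma}

\begin{proof}
Let $P=\phi^m$, extended by zero for $r\ge\delta_1$. Then $P$ is smooth, and $P'<0$ on $(0,\delta_1)$. With $r=|x|<\delta_1$ and $d=\delta_1^2-r^2$ one computes
\begin{equation}\label{lap}
\frac{\Delta P}P=\frac{\gamma(\gamma+2-n)}{r^2}+\frac{2m(2\gamma-n)}{d^2}+\frac{4mr^2(m-2d)}{d^4}.
\end{equation}
If $\Delta P\ge0$, take $\psi=P$ and $\kappa=1$. By \eqref{gamma} and \eqref{lap} this happens when $2\gamma\ge n$ and $2\delta_1^2\le m$.

In general the last term of \eqref{lap} dominates as $r\to\delta_1$, so there is $\rho\in(0,\delta_1)$ with $\Delta P\ge0$ for $r\ge\rho$. Let $\tilde P=P$ for $r\ge\rho$ and $\tilde P=P(\rho)+b(r^{-\gamma}-\rho^{-\gamma})$ for $r\le\rho$, where $b>0$ is chosen to make $\tilde P'$ continuous. Then $\tilde P$ is subharmonic, and $\tilde P/P$ lies between two positive constants on $(0,\delta_1)$. Take $\psi=\tilde P/\sup(\tilde P/P)$.
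\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $\ep_j$ decrease strictly to $0$, with $\ep_1<\delta_1/2$. If $\Omega$ is bounded, let $D_j=\Omega_{\ep_j}$. If $\Omega=\R^n$, let $D_j=B_{1/\ep_j}(0)\setminus\bigcup_i\ov{B_{\ep_j}(a_i)}$, where $1/\ep_1>\delta_1+\max_i|a_i|$; in this case $\pa\Omega$ is empty. Put $\Psi(x)=\sum_i\psi(|x-a_i|)$. The terms have disjoint supports, so $\Psi\le u_0^m$. The flux $\pa_\nu\Psi$ on $\pa D_j$ equals $-\psi'(\ep_j)\ge0$ on the small spheres and $0$ on the outer boundary. On $D_j$ define
\[
u_{0,j}=\min(u_0,\,j+\Psi^{1/m}),\qquad u_j=S(u_{0,j},\,\pa_\nu\Psi+f\chi_{\pa\Omega}),\qquad z_j=S(u_{0,j},\,\pa_\nu\Psi).
\]
By Section 3, $u_j$ is a positive classical solution in $D_j\times(0,\infty)$. By Lemma \ref{LS}(ii) and (iv),
\begin{equation}\label{order}
\Psi\le z_j^m\le u_j^m .
\end{equation}

\emph{Convergence.} Any compact set $K\subset\ov\Omega\setminus E$ lies in $D_l\cup\pa\Omega$ for some $l$. Apply Proposition \ref{PS} with $D'=D_l$, $D=D_j$ and $\Gamma=\pa\Omega$. It shows that the $u_j$, $j>l$, satisfy \eqref{L1} and \eqref{Linf} with constants independent of $j$. In particular $z_j$ is bounded on each $\ov{D_l}\times[t_0,T]$, uniformly for large $j$. So if $K\subset\hat\Omega$ is compact and large enough that $\int_K\Psi\,dx>0$, then Lemma \ref{LP} and \eqref{order} give
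\[
u_j^m\ge z_j^m\ge c\int_K\Psi\,dx>0\qquad\text{on }K\times[t_0,T]
\]
for large $j$, with $c$ independent of $j$. By (B) and a diagonal argument, a subsequence of $\{u_j\}$ converges in $C^{2,1}_{loc}(\hat\Omega\times(0,\infty))$ to a positive classical solution $u$ of \eqref{fde}.

\emph{Boundary and initial values.} By \eqref{Linf}, $u\in L^\infty_{loc}((\ov\Omega\setminus E)\times(0,\infty))$, and \eqref{weak} passes to the limit by bounded convergence. For $\eta\in C_0^\infty(\hat\Omega)$, $0<t\le1$ and large $j$, \eqref{L1} gives
\[
\Big|\int(u_j(t)-u_{0,j})\eta\,dx\Big|=\Big|\int_0^t\!\!\int u_j^m\Delta\eta\,dxds\Big|\le Ct .
\]
Letting $j\to\infty$ and then $t\to0$, we see that $u$ is a solution of \eqref{SN}.

\emph{Behaviour at $a_i$.} The lower bound \eqref{low} follows from \eqref{order}. For the upper bound, fix $\zeta\in C_0^\infty(B_{\delta_1}(a_i))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\delta_1/2}(a_i)$. Let $r=|x-a_i|$ and $Z=\Lambda r^{-\gamma}$. By \eqref{gamma} and Lemma \ref{LB} we can choose $\Lambda$, depending on $T$ but not on $j$, so large that for $0<\tau\le T$
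\begin{align*}
Z^{1/m}-\tau\Delta Z&\ge\big(\Lambda^{1/m}-T\gamma^2\delta_1^{q-\gamma-2}\Lambda\big)r^{-q}\ge C_2r^{-q}\ge u_{0,j}&&\text{if }\ep_j<r<\delta_1,\\
\pa_\nu Z&=\Lambda\gamma\ep_j^{-\gamma-1}\ge-\psi'(\ep_j)&&\text{if }r=\ep_j.
\end{align*}
Lemma \ref{LE} gives $u_j^m(\tau)\le\frac e{1-m}(\Lambda r^{-\gamma}+A)$ for $\ep_j<r\le\delta_1/2$, with $A$ independent of $j$ and $\tau$. Letting $j\to\infty$ we obtain \eqref{up}.
\end{proof}

The two remarks below are not used in the proofs. They account for the differences between Theorems \ref{T2} and \ref{T3} and the statements printed in \cite{HK1}.

\begin{rem}\label{R1}
The condition for $\kappa=1$ is sharp. Let $a_1=0$ and $u_0=\phi(|x|)$ in $B^*=\{0<|x|<\delta_1\}$, and suppose that some solution satisfies $u\ge u_0$ in $B^*$ for all $t>0$. Since $u(t)-u_0$ is nonnegative and tends to $0$ in $\mathcal D'(B^*)$, it tends to $0$ in $L^1_{loc}(B^*)$. For $0\le\eta\in C_0^\infty(B^*)$ we get
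\[
0\le\frac1t\int(u(t)-u_0)\eta\,dx=\frac1t\int_0^t\!\!\int u^m\Delta\eta\,dxds\longrightarrow\int\phi^m\Delta\eta\,dx\qquad\text{as }t\to0 .
\]
Hence $\phi^m$ is subharmonic in $B^*$.

The values $n=4$, $m=\frac14$, $q=8$, $\delta_1=\frac12<\delta_0$ are allowed in Theorems 1.2 and 1.3 of \cite{HK1}. For them the right side of \eqref{lap} is $r^2(2r^2-\frac14)d^{-4}$, which is negative for $r^2<\frac18$. So $\kappa=1$ is impossible in this case.
\end{rem}

\begin{rem}\label{R2}
(a) In \cite{HK1} the right side of \eqref{up} is misprinted as $C_T|x|^{-q}$.

(b) The hypothesis on $u_0$ is written there as $u_0\in L^p_{loc}(\hat\Omega)$, but the proof uses $u_0\in L^p(\Omega_\delta)$, as we do. A condition at $\pa\Omega$ cannot be avoided. Indeed, take in \eqref{weak} a function $\eta(x)\ge0$ equal to $1$ near $\pa\Omega$ and to $0$ near $E$. Since $\Delta\eta\in C_0^\infty(\hat\Omega)$, the integral $\int u(t)\eta\,dx$ stays bounded as $t\to0$. So $u_0$ must be integrable near $\pa\Omega$.

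(c) The definition of a solution of \eqref{SN} in \cite{HK1} mentions $C^{2,1}$ regularity up to $\pa\Omega$. The proof there, like ours, gives interior regularity and the boundary condition in the form \eqref{weak}. The stronger regularity fails for general bounded $f$. To see this, let $f=f(x)\in[1,2]$ have no continuous representative on any open subset of $\pa\Omega$, and suppose that $u$ is $C^{2,1}$ up to $\pa\Omega$. Near a boundary point where $u>0$, the function $f=\pa_\nu u^m$ would be continuous. Hence $u=0$ on $\pa\Omega$. Then $V=\int_1^2u^m\,dt\ge0$ vanishes on $\pa\Omega$ and has bounded Laplacian nearby, so it is $C^1$ up to $\pa\Omega$ with $\pa_\nu V\le0$. But \eqref{weak} gives $\pa_\nu V=f\ge1$.
\end{rem}

\end{document}
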